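\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Quartic characters and maximal Chebyshev curves]{Quartic characters and the maximality of hyperelliptic Chebyshev curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell\equiv p\equiv 1\bmod 4$ be primes with $p$ a primitive root modulo $\ell$, and let $\varphi_\ell$ be the Chebyshev polynomial of degree $\ell$. Tafazolian and Top determined the finite fields of characteristic $p$ over which the curve $y^2=\varphi_\ell(x)$ is maximal. Both of their proofs use complex multiplication, slopes of Frobenius, and $2$-power torsion on the jacobian. This note gives a short proof by counting points. The only nontrivial count is governed by the real part of a quartic character sum, and averaging over scalars shows that this sum is purely imaginary. The results used without proof are quadratic reciprocity and the rationality and functional equation of the zeta function of a curve. The argument also covers degree $\ell^n$.
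\end{abstract}

\maketitle

{\bf\em Keywords:} finite field, maximal curves, Chebyshev polynomials, character sums, zeta function.

\emph{2020 Mathematics Subject Classification}: 11G20, 11M38, 11T24, 14G15.

\section{Introduction}\label{intro}

For an integer $d\geq 1$, let $\varphi_d(x)\in\ZZ[x]$ be the Chebyshev polynomial, monic of degree $d$, that is characterized by
\[
\varphi_d(t+t^{-1})=t^d+t^{-d}.
\]
We need four of its properties. In the last three, $d=2g+1$ is odd.
\begin{itemize}
\item[(a)] $\varphi_{de}=\varphi_d\circ\varphi_e$ and $\varphi_1(x)=x$.
\item[(b)] $\varphi_d(x)=x\,h_d(x^2)$ with $h_d\in\ZZ[u]$ monic of degree $g$. Indeed, replacing $t$ by $-t$ shows that $\varphi_d$ is an odd polynomial.
\item[(c)] $h_d(0)=(-1)^g d$. To see this, put $t=i$ in
\[
\frac{t^d+t^{-d}}{t+t^{-1}}=\sum_{j=0}^{d-1}(-1)^jt^{2(g-j)}.
\]
\item[(d)] $u\,h_d(u)^2=\varphi_d(u-2)+2$, since for $u=(t+t^{-1})^2$ both sides are $(t^d+t^{-d})^2$.
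\end{itemize}
Reductions modulo a prime $p\nmid 2d$ are denoted by the same symbols. In $\overline{\FF}_p$ the polynomial $\varphi_d$ has $d$ distinct zeros, namely the $t+t^{-1}$ with $t^{2d}=-1$. So for $d=2g+1$ the equation
\[
y^2=\varphi_d(x)
\]
defines a smooth projective curve $\cH_d/\FF_p$ of genus $g$, with one point at infinity. It is called maximal over $\FF_{q^2}$ if
\[
\#\cH_d(\FF_{q^2})=q^2+1+2gq.
\]

\vspace{\baselineskip}
The subject of this note is a theorem of Tafazolian and Top \cite[Thm.~3.4.1]{TT1}, restated below as Thm.~\ref{main}. For primes $\ell\equiv p\equiv 1\bmod 4$ with $p$ a primitive root modulo $\ell$, it says that $\cH_\ell$ is maximal over the odd degree extensions of $\FF_{p^{\ell-1}}$, and over no other finite field of characteristic $p$.

Since $\varphi_\ell$ permutes $\FF_{p^k}$ for $k<g=(\ell-1)/2$, only the middle coefficient of the characteristic polynomial of Frobenius is unknown, and the task is to show that it vanishes. In \cite{TT1} this takes three steps. The CM type of the jacobian and the Shimura--Taniyama formula show that the coefficient is divisible by $p^{g/2}$. The Riemann hypothesis for curves then leaves five candidates, and a $2$-descent excludes four of them. A second proof by the same authors \cite[Thm.~1.2]{TT2} also treats $\cH_{\ell^n}$. It keeps the first two steps, and in the third it uses the Galois module of $2$-torsion points together with semisimplicity of Frobenius.

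Here all three steps are replaced by one elementary observation, Lemma~\ref{key}. The middle coefficient is $c+\bar c$, where $c$ is a sum of values of a quartic character $\chi$ of $\FF_p^\times$, indexed by the monic polynomials of degree $g$. These polynomials form an affine space containing $h_\ell$, and each line through $h_\ell$ contributes an integer multiple of $\chi(\ell)=\pm i$. Hence $c+\bar c=0$. The proof involves neither the jacobian nor the Riemann hypothesis, and no Gauss or Jacobi sum has to be evaluated.

Section~\ref{prelim} recalls three classical tools, and Section~\ref{primedeg} proves the theorem. Section~\ref{primepower}, which is not needed for that proof, obtains the result of \cite{TT2} on the zeta function of $\cH_{\ell^n}$ from the same lemma.

\section{Preliminaries}\label{prelim}

For a smooth, projective, geometrically irreducible curve $\cC/\FF_p$ of genus $g$, the numerator of the zeta function is
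\begin{equation}\label{zeta}
L(T)=\exp\Bigl(\sum_{k\geq 1}\bigl(\#\cC(\FF_{p^k})-p^k-1\bigr)\frac{T^k}{k}\Bigr).
\end{equation}
By the Riemann--Roch theorem it is a polynomial satisfying a functional equation:
\begin{equation}\label{fe}
L(T)=\sum_{j=0}^{2g}a_jT^j,\qquad a_0=1,\qquad a_{2g-j}=p^{g-j}a_j\quad(0\leq j\leq g);
\end{equation}
see \cite[Thm.~5.1.15 and Cor.~5.1.16]{St}.

The second tool is Dickson's criterion \cite[\S54]{Dickson}: \emph{if $\gcd(d,q^2-1)=1$, then $\varphi_d$ permutes $\FF_q$}. Indeed, every element of $\FF_q$ has the form $t+t^{-1}$ with $t\in\FF_{q^2}^\times$, so the map $\varphi_d\colon\FF_q\to\FF_q$ depends only on $d$ modulo $q^2-1$. By (a), its inverse is $\varphi_e$ for any $e\geq 1$ with $de\equiv 1\bmod (q^2-1)$.

The third tool is the Euler product attached to a character sum, familiar from proofs of the Davenport--Hasse relation; see \cite{Weil} and \cite[Ch.~5, \S4]{LN}. Let $\chi$ be a character of $\FF_p^\times$, extended by $\chi(0)=0$, and let $\chi_k$ be its composition with the norm $\FF_{p^k}\to\FF_p$. Fix $w\in\FF_p[u]$. For $k\geq 1$ and for monic $f\in\FF_p[u]$ put
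\[
S_k=\sum_{u\in\FF_{p^k}}\chi_k(w(u)),\qquad
\lambda(f)=\chi\Bigl(\prod_{f(\alpha)=0}w(\alpha)\Bigr).
\]
Here and below, zeros are taken in $\overline{\FF}_p$ and with multiplicity. If $c_m$ denotes the sum of $\lambda(f)$ over all monic $f$ of degree $m$, then
\begin{equation}\label{euler}
M(T):=\sum_{m\geq 0}c_mT^m=\exp\Bigl(\sum_{k\geq 1}S_k\frac{T^k}{k}\Bigr).
\end{equation}
To prove this, note that $\lambda(f_1f_2)=\lambda(f_1)\lambda(f_2)$. Hence $M(T)$ is the product of $(1-\lambda(P)T^{\deg P})^{-1}$ over the monic irreducible $P$, and the coefficient of $T^k/k$ in $\log M(T)$ is
\[
\sum_{\deg P\mid k}\deg P\cdot\lambda(P)^{k/\deg P}.
\]
This equals $S_k$, because the zero sets of these $P$ partition $\FF_{p^k}$, and each zero $\alpha$ of $P$ has $\chi_k(w(\alpha))=\lambda(P)^{k/\deg P}$.

\section{Prime degree}\label{primedeg}

From now on $p\equiv 1\bmod 4$, and $\chi$ is a character of $\FF_p^\times$ of order $4$. The norm is surjective, so $\chi_k$ also has order $4$ and $\chi_k^2$ is the quadratic character of $\FF_{p^k}$.

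\subsection{A quartic character sum}\label{quartic}
Let $d=2g+1$ be prime to $p$; for later use we do not yet require $d$ to be a prime number. Write $h=h_d$, and take $S_k$, $\lambda$ and $c_m$ as in Section~\ref{prelim} for the polynomial
\[
w(u)=u\,h(u)^2=\varphi_d(u-2)+2.
\]

\begin{lem}\label{count}
For all $k\geq 1$ one has $\#\cH_d(\FF_{p^k})=p^k+1+S_k+\overline{S_k}$.
\end{lem}
\begin{proof}
We have $\varphi_d(x)^2=w(x^2)$, and any $u\in\FF_{p^k}$ has $1+\chi_k(u)^2$ square roots in $\FF_{p^k}$. Therefore
\[
\#\cH_d(\FF_{p^k})-p^k-1=\sum_{x\in\FF_{p^k}}\chi_k(\varphi_d(x))^2
=\sum_{u\in\FF_{p^k}}\bigl(1+\chi_k(u)^2\bigr)\chi_k(w(u)).
\]
Finally, $\chi_k(u)^2\chi_k(w(u))=\chi_k(u)^3\chi_k(h(u))^2$ is the complex conjugate of $\chi_k(w(u))$.
\end{proof}

\begin{lem}\label{key}
If $d\equiv 1\bmod 4$, then $c_g$ is a rational multiple of $\chi(d)$.
\end{lem}
\begin{proof}
For any $f\in\FF_p[u]$ put $R(f)=\prod_{h(\theta)=0}f(\theta)\in\FF_p$, which depends only on $f$ modulo $h$. If $f$ is monic, then $\prod_{f(\alpha)=0}h(\alpha)=\prod_{\alpha,\theta}(\alpha-\theta)=\pm R(f)$, and so
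\begin{equation}\label{lambda}
\lambda(f)=\chi\bigl((-1)^{\deg f}f(0)\bigr)\,\chi(R(f))^2.
\end{equation}
By assumption $g$ is even, so $h(0)=d$ by (c). Writing the monic polynomials of degree $g$ as $h+r$ with $\deg r<g$ (including $r=0$), we find
\[
c_g=\sum_{\deg r<g}\chi(d+r(0))\,\chi(R(r))^2.
\]
Now substitute $sr$ for $r$, where $s\in\FF_p^\times$. Since $R(sr)=s^gR(r)$ and $g$ is even, the factor $\chi(R(r))^2\in\{0,\pm1\}$ does not change. Summing over $s$ gives
\[
(p-1)\,c_g=\sum_{\deg r<g}\chi(R(r))^2\sum_{s\in\FF_p^\times}\chi(d+s\,r(0)).
\]
If $r(0)=0$, the inner sum is $(p-1)\chi(d)$. Otherwise $d+s\,r(0)$ runs over $\FF_p\setminus\{d\}$, and the inner sum is $-\chi(d)$.
\end{proof}

\subsection{Maximality}

\begin{thm}[Tafazolian and Top]\label{main}
Suppose that $\ell$ and $p$ are distinct primes, both congruent to $1$ modulo $4$, and that $p$ is a primitive root modulo $\ell$. Let $q=p^a$ with $a\geq 1$. Then $\cH_\ell$ is maximal over $\FF_{q^2}$ exactly when $a$ is an odd multiple of $(\ell-1)/2$.
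\end{thm}
\begin{proof}
Take $d=\ell$ in \S\ref{quartic}, so that $p$ has order $2g=\ell-1$ modulo $\ell$. For $1\leq k<g$ we have $\ell\nmid p^{2k}-1$. By Dickson's criterion $w(u)=\varphi_\ell(u-2)+2$ then permutes $\FF_{p^k}$, and hence $S_k=0$. Comparing coefficients of $T^g$ in \eqref{euler} now gives $S_g=g\,c_g$.

By quadratic reciprocity $\chi(\ell)^2=\leg{\ell}{p}=\leg{p}{\ell}=-1$. Thus $\chi(\ell)=\pm i$, and Lemma~\ref{key} shows that $S_g+\overline{S_g}=0$.

Lemma~\ref{count} therefore yields $\#\cH_\ell(\FF_{p^k})=p^k+1$ for all $1\leq k\leq g$. By \eqref{zeta} this means $a_1=\dots=a_g=0$, and \eqref{fe} gives
\[
L(T)=1+p^gT^{2g}.
\]
Taking logarithms and comparing coefficients of $T^{2a}$ in \eqref{zeta}, we obtain
\[
\#\cH_\ell(\FF_{q^2})-q^2-1=
\begin{cases}
(-1)^{b-1}\,2gq&\text{if }a=bg\text{ with }b\in\ZZ,\\
0&\text{if }g\nmid a.
\end{cases}
\]
This equals $2gq$ exactly when $a$ is an odd multiple of $g$.
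\end{proof}

\begin{remark}
The use of Dickson's criterion for $k<g$ is taken from \cite{TT1}, where an earlier appearance of the idea in work of \"Ozbudak is noted \cite[Rem.~3.4.2]{TT1}. The difference is that identity (d) lets us apply the criterion to $S_k$ itself, and not only to its real part. The facts $h_\ell(0)=\ell$ and $\leg{\ell}{p}=-1$ also occur in \cite{TT1}, as the input of the $2$-descent.

Lemma~\ref{count} imitates the classical point count on $y^2=x^3-Dx$ by quartic characters \cite[Ch.~18, \S4]{IR}. It reflects the automorphism $(x,y)\mapsto(-x,\sqrt{-1}\,y)$, which is part of the complex multiplication described in \cite{TTV}.
\end{remark}

\begin{remark}
By \eqref{lambda}, $M(T)$ is a Dirichlet $L$-series for $\FF_p[u]$, up to the sign of $T$. It is classical that the top coefficient of such a series can be expressed by Gauss sums, and summing over scalar multiples is a standard way to handle these. Lemma~\ref{key} uses this device to find just the real line in $\mathbb{C}$ on which $c_g$ lies, which is all that is needed.

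As observed in \cite[\S1]{TT2}, the zeta function of $\cH_\ell$ is also related, through a quotient of a Fermat curve, to the Gauss sums of index $2$ evaluated by Yang and Xia \cite{YX}. That evaluation is not used here.
\end{remark}

\begin{example}
Let $\ell=5$ and $p\equiv 13,17\bmod 20$. Then $h=u^2-5u+5$ and $R(r_1u+r_0)=5r_1^2+5r_1r_0+r_0^2$. The sum over $r_1\in\FF_p$ of the Legendre symbol of this expression is $-(p-1)$ for $r_0=0$, and $-\leg{5}{p}=1$ for $r_0\neq 0$. Hence
\[
c_2=-(p-1)\chi(5)+\sum_{r_0\neq 0}\chi(5+r_0)=-p\,\chi(5)=\pm ip.
\]
So $y^2=x^5-5x^3+5x$ has $L(T)=1+p^2T^4$, and it is maximal over $\FF_{p^4}$.
\end{example}

\section{Prime power degree}\label{primepower}

We keep the notation of \S\ref{quartic}. As $d$ will vary, we write $S_k(d)$ and $M_d(T)$ for $S_k$ and $M(T)$, and $L_d(T)$ for the numerator of the zeta function of $\cH_d/\FF_p$. Note that $M_1=L_1=1$. A bar over a power series denotes complex conjugation of its coefficients.

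\begin{lem}\label{leading}
Let $d=2g+1\equiv 1\bmod 4$ be prime to $p$. Then $L_d=M_d\overline{M_d}$, and $M_d$ is a polynomial of degree $g$ with leading coefficient $\pm\chi(d)p^{g/2}$.
\end{lem}
\begin{proof}
The factorization follows from \eqref{zeta}, \eqref{euler} and Lemma~\ref{count}. For $m>g$, the monic polynomials of degree $m$ are partitioned into sets $\{f+sh: s\in\FF_p\}$. On each such set $R$ is constant, while the value at $0$ runs over $\FF_p$ because $h(0)\neq 0$. So $c_m=0$ by \eqref{lambda}. Comparing coefficients of $T^{2g}$ in $L_d=M_d\overline{M_d}$ gives $|c_g|^2=p^g$, and Lemma~\ref{key} finishes the proof.
\end{proof}

The next result is contained in \cite[Thm.~1.2]{TT2}, which answered the first part of \cite[Question~4.2.9]{TT1}.

\begin{thm}[Tafazolian and Top]\label{power}
Let $\ell\equiv p\equiv 1\bmod 4$ be distinct primes, let $n\geq 1$, and assume that $p$ generates $(\ZZ/\ell^n\ZZ)^\times$. With $e_j=\ell^{j-1}(\ell-1)/2$ one has
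\[
L_{\ell^n}(T)=\prod_{j=1}^n\bigl(1+p^{e_j}T^{2e_j}\bigr).
\]
For $q=p^a$, the curve $\cH_{\ell^n}$ is maximal over $\FF_{q^2}$ exactly when $a$ is an odd multiple of $e_n$.
\end{thm}
\begin{proof}
Fix $j$ with $1\leq j\leq n$, and put $d=\ell^j$, $d'=\ell^{j-1}$ and $e=e_j$. The order of $p$ modulo $d$ is $2e$. The genera $g$ of $\cH_d$ and $g'$ of $\cH_{d'}$ satisfy $g=g'+e<2e$.

Suppose $e\nmid k$. Then $p^{2k}-1=\ell^vN$ with $v<j$ and $\ell\nmid N$. The integer $m=\ell+N$ is prime to $p^{2k}-1$, and $d'm\equiv d\bmod(p^{2k}-1)$. By Section~\ref{prelim}, $\varphi_m$ permutes $\FF_{p^k}$, and $\varphi_d=\varphi_{d'}\circ\varphi_m$ as maps on this field. Consequently
\[
S_k(d)=\sum_{x\in\FF_{p^k}}\chi_k(\varphi_d(x)+2)=\sum_{x\in\FF_{p^k}}\chi_k(\varphi_{d'}(x)+2)=S_k(d').
\]
By \eqref{euler}, $M_d/M_{d'}$ is therefore a power series in $T^e$, so for some $\gamma\in\mathbb{C}$
\[
M_d\equiv M_{d'}\cdot(1+\gamma T^e)\bmod T^{2e}.
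\]
By Lemma~\ref{leading} both sides are polynomials of degree at most $g<2e$, hence they are equal. Their coefficients of $T^g$ give $\gamma=\pm\chi(\ell)p^{e/2}$. As before $\chi(\ell)=\pm i$, since $p$ is a primitive root modulo $\ell$. It follows that
\[
L_d=L_{d'}\cdot(1+\gamma T^e)(1+\bar\gamma T^e)=L_{d'}\cdot(1+p^eT^{2e}),
\]
which proves the product formula.

Taking logarithms as in the proof of Thm.~\ref{main} gives
\[
\#\cH_{\ell^n}(\FF_{q^2})-q^2-1=2q\sum_{\substack{1\leq j\leq n\\ e_j\mid a}}(-1)^{a/e_j-1}e_j.
\]
The genus is $e_1+\dots+e_n$, so maximality means that $a$ is an odd multiple of every $e_j$. Since each $e_n/e_j$ is an odd integer, this holds exactly when $a$ is an odd multiple of $e_n$.
\end{proof}

\begin{remark}
For odd $d\geq 3$ and $p\equiv 1\bmod 4$ not dividing $d$, Thm.~\ref{power} accounts for all cases in which $\cH_d$ is maximal. This converse is proved in \cite[Thm.~1.1]{TT2} using the Shimura--Taniyama formula and the non-vanishing of Dirichlet $L$-values. It is a separate statement, and we do not reprove it.
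\end{remark}

\end{document}
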